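\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\V}{\,\vert\,}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ser}[1]{#1\langle\!\langle\A\rangle\!\rangle}

\begin{document}

\title{Hopf algebras of phrases via substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Turaev's two comultiplications of phrases define Hopf algebras. In both cases coassociativity comes from the same substitution in non-commutative power series.
\end{abstract}

\maketitle

\section{Introduction}

We reprove, by a single argument, the two main theorems of Turaev's paper \cite{tu}. They concern the algebra $\QQ$ spanned by the phrases (finite sequences of words) in an alphabet $\A$, and its subalgebra $\PP$ in which the empty word is not used. Turaev attaches a comultiplication $\Delta_L$ in $\PP$ to each stable set of words $L$, and a comultiplication $\Delta_\mu$ in $\QQ$ to each function $\mu$ of two letters. He shows that both yield left-handed Hopf algebras whose leading terms are pre-Lie comultiplications.

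The substance of these theorems is coassociativity. In \cite{tu} it is checked separately for $\Delta_L$ and $\Delta_\mu$. Each time, the two iterated comultiplications are expanded as sums over two-level systems of cuts or inscriptions, and two bijections bring these sums to a common form.

We shall not expand an iterated comultiplication at all. Let $F=\sum_w (w)\,w$ be the power series in which the coefficient of a word is that same word, viewed as a phrase. For series $K$ and $f$, let $K\circ f$ be the result of replacing each monomial $a_1\cdots a_n$ of $f$ by $Ka_1K\cdots a_nK$. Both of Turaev's definitions then read
$$\Delta F=F\otimes 1+K\circ F,$$
where, respectively,
$$K=1+\sum_{w\in L}(w)\,w \qquad\text{and}\qquad K=\Big(1-\sum_{a,b\in\A}\mu(a,b)\,aFb\Big)^{-1}.$$
Since $\circ$ is associative, coassociativity follows as soon as $\Delta K=K\circ K$. For the first $K$ this identity is immediate from stability. For the second it is the rule $x(1-yx)^{-1}=(x^{-1}-y)^{-1}$.

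The closest earlier work other than \cite{tu} treats the case where $L$ consists of all non-empty words. Up to the order of the tensor factors, $(\PP,\Delta_L)$ is then the double tensor Hopf algebra of Ebrahimi-Fard and Patras \cite{ep}, who check its coassociativity by summing over nested pairs of subsets. Giraudo \cite[Section 5.4]{gi} obtains the same Hopf algebra from an operad. With commutative coefficients, $\circ$ is the shifted substitution of Ebrahimi-Fard, Patras, Tapia and Zambotti \cite{eptz}. They prove that it is associative and that it describes the character group of this Hopf algebra. Our Lemma \ref{assoc} is their computation, with the coefficients placed in different tensor factors. The use of series with non-commuting coefficients to encode a comultiplication is also known, see \cite{bfk}, \cite{aep}, and Fa\`a di Bruno formulas akin to $\Delta K=K\circ K$ appear in Foissy's work on planar trees \cite{fo}. What we add is the observation that this one substitution accounts for every $L$ and every $\mu$, through the two series $K$ above. In this generality we know of no earlier proof besides that of \cite{tu}.

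Section 2 contains the part of the argument common to both constructions. Section 3 deals with $\Delta_L$ and Section 4 with $\Delta_\mu$. The proofs use no results from the papers cited.

The ground ring $R$ is any commutative ring with unit, and the alphabet $\A$ is any set. Algebras are associative unital $R$-algebras, and $\otimes=\otimes_R$.

\section{Series and left-handed bialgebras}

\subsection{Words and phrases}

A {\it word} $w$ is a finite sequence of elements of $\A$, called {\it letters}. Its length is $|w|$, and the empty word is $\phi$. Let $\QQ$ be the free algebra with one generator $(w)$ for each word $w$. Its monomials $(w_1)\cdots(w_k)=(w_1\V\cdots\V w_k)$ are the {\it phrases}. Note that $(\phi)\neq 1$. Let $\PP\subset\QQ$ be the subalgebra generated by the $(w)$ with $w\neq\phi$.

Both $\PP$ and $\QQ$ are tensor algebras $T=\oplus_{k\geq 0}T^k$, where $T^k=(T^1)^{\otimes k}$ is spanned by the phrases of $k$ words. For any tensor algebra $T$, let $\varepsilon:T\to T^0=R$ be the projection and $T_+$ its kernel. Following \cite{tu}, we call $(T,\Delta)$ a {\it left-handed graded bialgebra} if $\Delta:T\to T\otimes T$ is a coassociative algebra homomorphism and
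$$\Delta x-x\otimes 1-1\otimes x\in T_+\otimes T^1\qquad\text{for all } x\in T^1.$$
The {\it leading term} of $\Delta$ is the map $\rho$ sending $x\in T^1$ to the component of $\Delta x$ in $T^1\otimes T^1$. It is {\it pre-Lie} if all values of $(\id\otimes\rho)\rho-(\rho\otimes\id)\rho$ are symmetric in the first two tensor factors.

\subsection{Substitution}

For an algebra $B$, let $\ser{B}$ be the algebra of all formal sums $\sum_w b_w\,w$ with $b_w\in B$. Words multiply by concatenation and commute with coefficients. In every infinite sum below, each word receives only finitely many contributions, even when $\A$ is infinite. If $f$ has zero constant term, then $1-f$ has the inverse $\sum_{k\geq 0}f^k$. Homomorphisms of algebras are applied to series coefficient by coefficient.

Let $K\in\ser{B}$ and let $C$ be another algebra. Write $K'=K\otimes 1\in\ser{(B\otimes C)}$. The substitution $a\mapsto aK'$ for $a\in\A$ and $c\mapsto 1\otimes c$ for $c\in C$ defines a map
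$$\sigma_K:\ser{C}\to\ser{(B\otimes C)}$$
compatible with infinite sums. It is an algebra homomorphism, because $1\otimes c$ commutes with $aK'$. For $f=\sum_w c_w\,w\in\ser{C}$, put
\begin{equation}\label{circ}
K\circ f=K'\,\sigma_K(f)=\sum_{n\geq 0}\ \sum_{a_1,\dots,a_n\in\A}(1\otimes c_{a_1\cdots a_n})\,K'a_1K'\cdots a_nK'.
\end{equation}
Thus a copy of $K'$ is placed in each of the $n+1$ {\it gaps} of $a_1\cdots a_n$, the two ends included. By (\ref{circ}), $K\circ f$ is linear in $f$, we have $K\circ 1=K\otimes 1$ and $1\circ f=1\otimes f$, and
$$(\alpha\otimes\gamma)(K\circ f)=(\alpha K)\circ(\gamma f)$$
for any algebra homomorphisms $\alpha$ and $\gamma$ defined on $B$ and $C$.

\begin{lemma}\label{assoc}
If $K,J,f$ are series with coefficients in algebras $B,C,D$, then $K\circ(J\circ f)=(K\circ J)\circ f$ in $\ser{(B\otimes C\otimes D)}$.
\end{lemma}

\begin{proof}
On both sides the coefficients of $f$ pass unchanged to the third tensor factor. So we may omit that factor and take $f=a_1\cdots a_n$. Since $\sigma_K$ is multiplicative,
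\begin{align*}
K\circ(Ja_1J\cdots a_nJ)&=K'\sigma_K(J)\,a_1\,K'\sigma_K(J)\cdots a_n\,K'\sigma_K(J)\\
&=(K\circ J)\,a_1\,(K\circ J)\cdots a_n\,(K\circ J).\qedhere
\end{align*}
\end{proof}

\subsection{A criterion of coassociativity}

Let $T$ be $\PP$ or $\QQ$, and put
$$F=\sum_w (w)\,w\in\ser{T},$$
where $w$ ranges over the non-empty words if $T=\PP$ and over all words if $T=\QQ$. The coefficients of $F$ generate $T$. Hence two algebra homomorphisms defined on $T$ are equal if they agree on $F$.

\begin{lemma}\label{crit}
Let $\Delta:T\to T\otimes T$ be an algebra homomorphism. Suppose that a series $K\in\ser{T}$ satisfies $\varepsilon K=1$ and
\begin{align}
\Delta F&=F\otimes 1+K\circ F,\label{one}\\
\Delta K&=K\circ K.\label{two}
\end{align}
Then $(T,\Delta)$ is a left-handed graded bialgebra with counit $\varepsilon$.
\end{lemma}

\begin{proof}
We have
\begin{align*}
(\Delta\otimes\id)\Delta F&=\Delta F\otimes 1+(\Delta K)\circ F\\
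&=F\otimes 1\otimes 1+(K\circ F)\otimes 1+(K\circ K)\circ F,\\
(\id\otimes\Delta)\Delta F&=F\otimes 1\otimes 1+K\circ(\Delta F)\\
&=F\otimes 1\otimes 1+(K\circ F)\otimes 1+K\circ(K\circ F).
\end{align*}
These agree by Lemma \ref{assoc}, so $\Delta$ is coassociative. Since $\varepsilon F=0$ and $\varepsilon K=1$, both $\varepsilon\otimes\id$ and $\id\otimes\varepsilon$ send the right side of (\ref{one}) to $F$. So $\varepsilon$ is a counit. Finally, the coefficients of $K\circ F-1\otimes F$ lie in $T\otimes T^1$ and are killed by $\varepsilon\otimes\id$. They therefore lie in $T_+\otimes T^1$.
\end{proof}

\subsection{Leading terms and antipodes}

We include the proofs of two known general facts. The first is Lemma 2.4.1 of \cite{tu}, with the argument given there. The second is Takeuchi's construction of the antipode \cite{ta}.

\begin{lemma}\label{std}
Let $T$ be a tensor algebra and $(T,\Delta)$ a left-handed graded bialgebra with counit $\varepsilon$.

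{\rm (i)} The leading term $\rho$ of $\Delta$ is pre-Lie.

{\rm (ii)} If the module $T^1$ is graded by positive integer weights and $\Delta$ preserves total weight, then $(T,\Delta)$ is a Hopf algebra.
\end{lemma}

\begin{proof}
(i) Left-handedness and multiplicativity give $\Delta(T^k)\subset\oplus_{p+q\geq k}\,T^p\otimes T^q$. They also show that for $y,z\in T^1$ the component of $\Delta(yz)$ in $T^1\otimes T^1$ is $y\otimes z+z\otimes y$. Let $x\in T^1$, and let $\sum_j y_jz_j\otimes t_j$, with $y_j,z_j,t_j\in T^1$, be the component of $\Delta x$ in $T^2\otimes T^1$. Projecting $(\id\otimes\Delta)\Delta x=(\Delta\otimes\id)\Delta x$ to $T^1\otimes T^1\otimes T^1$, we get
$$(\id\otimes\rho)\rho(x)=(\rho\otimes\id)\rho(x)+\sum_j(y_j\otimes z_j+z_j\otimes y_j)\otimes t_j.$$
The last sum has the required symmetry.

(ii) Regard $\varepsilon$ as the unit of the convolution algebra of linear maps $T\to T$. The map $\varepsilon-\id$ vanishes on the part of weight $0$, which is $R$. Its $n$-th convolution power therefore vanishes in weights below $n$. The sum of these powers over $n\geq 0$ is thus defined, and it is a two-sided inverse of $\id=\varepsilon-(\varepsilon-\id)$.
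\end{proof}

\section{Hopf algebra of a stable set}

\subsection{Stable sets and cuts}

We recall the definitions of \cite{tu}, writing factorizations of a word in place of the positions at which it is divided. A set $L$ of non-empty words is {\it stable} if
$$xvy\in L\iff xy\in L$$
whenever $v\in L$ and $x,y$ are words with $xy\neq\phi$. Fix such an $L$. A {\it cut} of a non-empty word $w$ is a factorization
$$w=x_0v_1x_1\cdots v_kx_k\qquad(k\geq 0)$$
in which $v_1,\dots,v_k\in L$, the words $x_1,\dots,x_{k-1}$ are non-empty, and $x_0x_1\cdots x_k\neq\phi$. The algebra homomorphism $\Delta_L:\PP\to\PP\otimes\PP$ is given on generators by
\begin{equation}\label{defL}
\Delta_L(w)=(w)\otimes 1+\sum_{\text{cuts of }w}(v_1\V\cdots\V v_k)\otimes(x_0x_1\cdots x_k).
\end{equation}
Its leading term, formed by the summands with $k=1$, is Turaev's map
$$\rho_L(w)=\sum_{w=xvy,\ v\in L,\ xy\neq\phi}(v)\otimes(xy).$$

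\subsection{Coassociativity of $\Delta_L$}

The next two statements are Theorem 4.2.1, Corollary 4.2.2 and Theorem 3.3.1 of \cite{tu}.

\begin{theor}\label{thL}
For every stable set $L$, the map $\Delta_L$ makes $\PP$ a left-handed graded bialgebra. Its counit is $\varepsilon$ and its leading term is $\rho_L$.
\end{theor}

\begin{proof}
For a series $f=\sum_w c_w\,w$, let $\pi f=\sum_{w\in L}c_w\,w$. We apply Lemma \ref{crit} to
$$K=1+\pi F.$$
Clearly $\varepsilon K=1$. To pick a term of $K\circ F$, one picks a non-empty word $x$ and places in each of its gaps either nothing or one word of $L$. The outcome is precisely a word with a cut such that $x_0\cdots x_k=x$, and its coefficient is $(v_1\V\cdots\V v_k)\otimes(x)$. So (\ref{one}) is the definition (\ref{defL}).

By stability, applied to one inserted word at a time, the outcome lies in $L$ if and only if $x$ does. In other words, $\pi(K\circ F)=K\circ\pi F$. Hence
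$$\Delta_LK=1+\pi(\Delta_LF)=1+\pi F\otimes 1+K\circ\pi F=K\circ 1+K\circ\pi F=K\circ K,$$
which is (\ref{two}).
\end{proof}

\begin{corol}
$(\PP,\Delta_L)$ is a Hopf algebra, and $\rho_L$ is pre-Lie.
\end{corol}

\begin{proof}
Give $(w)$ the weight $|w|\geq 1$. Formula (\ref{defL}) preserves total weight, so Lemma \ref{std} applies.
\end{proof}

\section{Hopf algebra of a pairing}

\subsection{Inscriptions}

Fix a function $\mu:\A\times\A\to R$. An {\it inscription} in a word $w$ is a choice of an even number $2k\geq 0$ of positions in $w$. Equivalently, it is a factorization
$$w=x_0\,a_1v_1b_1\,x_1\cdots a_kv_kb_k\,x_k,$$
where $a_i,b_i$ are the chosen letters and $x_i,v_i$ are arbitrary, possibly empty, words. We call the factors $a_iv_ib_i$ {\it blocks}. The algebra homomorphism $\Delta_\mu:\QQ\to\QQ\otimes\QQ$ is given on generators by
\begin{equation}\label{defmu}
\Delta_\mu(w)=(w)\otimes 1+\sum\ \prod_{i=1}^k\mu(a_i,b_i)\cdot(v_1\V\cdots\V v_k)\otimes(x_0x_1\cdots x_k),
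\end{equation}
with one summand for each inscription in $w$. Its leading term is Turaev's map
$$\rho_\mu(w)=\sum_{w=xavby,\ a,b\in\A}\mu(a,b)\,(v)\otimes(xy).$$

\subsection{Coassociativity of $\Delta_\mu$}

The next two statements are Theorem 6.1.1, Corollary 6.1.2 and Theorem 5.1.1 of \cite{tu}.

\begin{theor}\label{thmu}
For every $\mu$, the map $\Delta_\mu$ makes $\QQ$ a left-handed graded bialgebra. Its counit is $\varepsilon$ and its leading term is $\rho_\mu$.
\end{theor}

\begin{proof}
For a series $f$, let $\beta f=\sum_{a,b\in\A}\mu(a,b)\,afb$. This series has zero constant term. We apply Lemma \ref{crit} to
$$K=(1-\beta F)^{-1}=\sum_{k\geq 0}(\beta F)^k.$$
Clearly $\varepsilon K=1$. The series $\beta F$ is the sum of all blocks $avb$, each with the coefficient $\mu(a,b)\,(v)$. So to pick a term of $K\circ F$, one picks a word $x$ and places in each of its gaps a finite, possibly empty, sequence of blocks. The outcome is precisely a word with an inscription such that $x_0\cdots x_k=x$, and its coefficient is the corresponding summand of (\ref{defmu}). So (\ref{one}) is the definition (\ref{defmu}).

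Next, $\sigma_K(aFb)=aK'\sigma_K(F)\,bK'=a\,(K\circ F)\,b\,K'$. Thus $\sigma_K(\beta F)=\beta(K\circ F)\,K'$. The homomorphisms $\sigma_K$ and $\Delta_\mu$ preserve inverses, so
\begin{align*}
K\circ K&=K'\big(1-\beta(K\circ F)\,K'\big)^{-1}=\big((K')^{-1}-\beta(K\circ F)\big)^{-1}\\
&=\big(1-\beta(F\otimes 1+K\circ F)\big)^{-1}=\big(1-\beta(\Delta_\mu F)\big)^{-1}=\Delta_\mu K,
\end{align*}
which is (\ref{two}).
\end{proof}

\begin{corol}\label{cormu}
$(\QQ,\Delta_\mu)$ is a Hopf algebra, and $\rho_\mu$ is pre-Lie.
\end{corol}

\begin{proof}
Give $(w)$ the weight $|w|+2$. For every inscription in $w$,
$$|w|+2=\sum_{i=1}^k(|v_i|+2)+(|x_0\cdots x_k|+2).$$
So (\ref{defmu}) preserves total weight, and Lemma \ref{std} applies.
\end{proof}

\subsection{Remarks}

1. Section 6.4 of \cite{tu} extends the second construction to any $R$-module $M$ with a bilinear form $\mu$. This case follows from the one above. Formula (\ref{defmu}) is multilinear in the letters of $w$, so it defines an algebra homomorphism $\Delta_\mu$ on the double tensor algebra $T(T(M))$. Take the set $M$ itself as the alphabet. The natural algebra homomorphism $\QQ\to T(T(M))$ is onto, commutes with $\Delta_\mu$ and $\varepsilon$, and preserves both the number of words and the weight. Hence Theorem \ref{thmu} holds for $T(T(M))$, and so does Corollary \ref{cormu}, by Lemma \ref{std}.

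2. Identity (\ref{two}) has a structural meaning. Let $L_0$ be the set of all non-empty words, and let $K_0=1+\sum_{w\neq\phi}(w)\,w$ be the corresponding series. For either of our series $K\in\ser{T}$, there is a unique algebra homomorphism $\psi:\PP\to T$ with $\psi K_0=K$. Then
$$(\psi\otimes\psi)\Delta_{L_0}K_0=K\circ K=\Delta\psi K_0,$$
so $\psi$ is a bialgebra homomorphism from $(\PP,\Delta_{L_0})$ to $(T,\Delta)$. In the first construction it kills the words outside $L$. In the second it kills the words of odd length, and for instance
$$\psi(ab)=\mu(a,b)\,(\phi),\qquad \psi(abcd)=\mu(a,d)\,(bc)+\mu(a,b)\,\mu(c,d)\,(\phi\V\phi).$$

\end{document}
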